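\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Regularization of the two-dimensional gPAM]{Regularization of the two-dimensional generalized parabolic Anderson model through irregular perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
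We study the generalized parabolic Anderson model with spatial white noise on the two-dimensional torus, perturbed by a fractional Brownian motion in time of Hurst parameter $H\le\frac12$. We prove global existence, path-by-path uniqueness and convergence of renormalized approximations for non-linearities of regularity $\kappa>\max\{2-\frac1{2H},\frac23-\frac1{6H}\}$. This includes every bounded H\"older function when $H\le\frac14$, and distributions when $H<\frac14$. The usual counterterm suffices if $\kappa>0$. For $H<\frac14$ we show that it fails for a continuous non-linearity, and we identify a non-local counterterm that repairs it. This answers a question of Catellier and Harang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generalized parabolic Anderson model (gPAM) is the heat equation $\partial_tu=\Delta u+g(u)\xi$ with a noise $\xi$ that depends on space only. For white noise on $\TT^2$ it is one of the basic singular SPDEs. The noise has regularity just below $-1$, the product $g(u)\xi$ has no classical meaning, and a diverging multiple of $gg'(u)$ must be subtracted. The known solution theories require at least two bounded derivatives of $g$.

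Catellier and Harang \cite{CH} found that an irregular path $\omega$, depending on time only, can replace the smoothness of $g$. They considered
\begin{equation}\label{eq:main}
\partial_tu=\Delta u+b(u)+g(u)\xi+\dot\omega_t,\qquad u(0)=u_0,
\end{equation}
with $\xi$ of regularity $-\vartheta>-1$, so that no renormalization is needed. In \cite[Section 6]{CH} they left open whether the effect persists for white noise on $\TT^2$, and how the second order terms attached to the averaged field should be constructed. This article answers both questions. It also shows that the perturbation changes the renormalization once $g$ is no longer H\"older continuous.

\subsection{Methodology}
The function $\theta=u-\omega$ solves a heat equation with the time-dependent coefficient $g(\cdot+\omega_t)$. Its time integral, the averaged field
\[
T^\omega_{s,t}g(a)=\int_s^tg(a+\omega_r)\dd r,
\]
is much smoother than $g$. The proof has three steps.

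\begin{itemize}
\item[(i)] \emph{An analytic step.} We define solutions through a local expansion of second order and prove global a priori bounds. We assume only the regularity needed for existence, which is too weak for a contraction argument. Uniqueness comes from the scalar structure. Two solutions that touch at a point have the same expansion there, so solutions with different constant forcings $\lambda$ cannot touch. Uniqueness therefore holds for all but countably many $\lambda$.

\item[(ii)] \emph{A probabilistic step.} Pairing the two copies of $\xi$ in the second Picard iterate produces
\[
g'(a+\omega_t)\int_0^tq(h)\,g(a+\omega_{t-h})\dd h,\qquad q(h)\sim\frac1{4\pi h}.
\]
The usual counterterm amounts to replacing $\omega_{t-h}$ by $\omega_t$. For a Fourier mode of $g$ with frequency $\eta$ this is accurate only when $h\ll|\eta|^{-1/H}$, and an error of order $\log|\eta|$ remains. We compute the non-oscillating part of this error and prove that the rest averages out.

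\item[(iii)] \emph{Removal of the exceptional forcings.} A constant forcing is a Cameron--Martin shift of $\omega$. Hence $\lambda=0$ is almost surely not exceptional.
\end{itemize}

\subsection{Short overview of existing literature}
Local well-posedness of the unperturbed gPAM on $\TT^2$ is due to Gubinelli, Imkeller and Perkowski \cite{GIP} and to Hairer \cite{Hai}. Global results were obtained by Chandra, de Lima Feltes and Weber \cite{CFW}, by Shen, Zhu and Zhu \cite{SZZ1,SZZ2}, and in the full subcritical regime by Esquivel and Schwarzfischer \cite{ES}. All of them need $g\in C^2_b$ at least.

Averaged fields were introduced for ODEs by Catellier and Gubinelli \cite{CG}, who treat drifts of regularity above $1-\frac1{2H}$; see also \cite{GG}. For \eqref{eq:main} with fractional noise, \cite{CH} requires $g$ to have regularity above $3-\frac{1-\vartheta}{2H}$. This is $3-\frac1{4H}$ for white noise on the circle, and the gain disappears as $\vartheta\uparrow1$. Bechtold and Harang \cite{BH} prove weak existence for an It\^o version of \eqref{eq:main} on the circle. Irregular noise coefficients are also treated in \cite{GH,MM} for ODEs, and in \cite{Han} for the one-dimensional It\^o heat equation. None of these equations is renormalized. We know of no earlier result for the gPAM on $\TT^2$ with a non-Lipschitz coefficient $g$.

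Several ideas below are borrowed. The local expansions follow Davie \cite{Dav}, with parameter-dependent fields as in Otto and Weber \cite{OW}. The use of solutions with constant initial data as barriers is the argument of \cite{ES}. Moment bounds rely on L\^e's stochastic sewing \cite{Le}. Comparison was combined with Girsanov's theorem by Gy\"ongy and Pardoux \cite{GP}, and spatially constant noise selects solutions of curvature flows in \cite{DLN,SY}. The countability argument is the familiar one showing that only countably many level sets of such a flow can fatten.

\subsection{Main results}
Let $\xi$ be white noise on $\TT^2=\RR^2/\ZZ^2$. Let $\omega$ be an independent fractional Brownian motion with $\EE\omega_t^2=t^{2H}$ and $H\in(0,\frac12]$. Fix an even Schwartz function $\chi$ with $-1\le\chi\le1=\chi(0)$. Set $\hat\xi_\eps(k)=\chi(\eps k)\hat\xi(k)$ and
\[
q_\eps(h)=\sum_{k\in2\pi\ZZ^2}\chi(\eps k)^2e^{-h|k|^2},\qquad
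c_\eps=\int_0^1q_\eps(h)\dd h=\frac1{2\pi}\log\frac1\eps+O(1).
\]
We write $\cC^\kappa$ for the closure of $C_b^\infty(\RR)$ in $B^\kappa_{\infty,\infty}(\RR)$. It contains $B^{\kappa'}_{\infty,\infty}$ for all $\kappa'>\kappa$, so taking the closure loses nothing below. Put
\[
\kappa_H=\max\Big\{2-\frac1{2H},\ \frac23-\frac1{6H}\Big\},\qquad \bar\kappa=\min\{\kappa,2\kappa\}.
\]
For $g\in\cC^\kappa$ and $b\in\cC^{\bar\kappa-1}$, an \emph{approximation} is a sequence $(\eps_n,g^n,b^n)$ with $\eps_n\to0$, $g^n,b^n\in C_b^\infty$, $g^n\to g$ in $\cC^\kappa$ and $b^n\to b$ in $\cC^{\bar\kappa-1}$. No relation between the rates is imposed. Given a counterterm $C_\eps[g]$, let $u^n$ be the global classical solution of
\begin{equation}\label{eq:approx}
\partial_tu^n=\Delta u^n+b^n(u^n)+g^n(u^n)\xi_{\eps_n}-C_{\eps_n}[g^n](u^n)+\dot\omega_t,\qquad u^n(0)=u_0.
\end{equation}
Section \ref{sec:det} attaches an enhanced field $\bX^n$ to the equation for $u^n-\omega$.

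\begin{defn}\label{def:wp}
Equation \eqref{eq:main} is \emph{globally well posed} with the counterterm $C_\eps$ if the following holds for all $T>0$, all $u_0\in C^2(\TT^2)$ and all approximations.
\begin{itemize}
\item[(i)] $\bX^n$ converges in probability to a field $\bX$ that depends neither on the approximation nor on $\chi$.
\item[(ii)] Almost surely, exactly one function $\theta$ solves the equation driven by $\bX$ on $[0,T]$, in the sense of Definition \ref{def:sol} with $\lambda=0$.
\item[(iii)] $u^n\to\theta+\omega$ in probability, uniformly on $[0,T]\times\TT^2$.
\end{itemize}
\end{defn}

No adaptedness is assumed in (ii), so uniqueness is path-by-path. The null set may depend on $u_0$, $g$ and $b$.

\begin{thm}\label{thm:holder}
Let $\kappa>\max\{0,2-\frac1{2H}\}$, $g\in\cC^\kappa$ and $b\in\cC^{\kappa-1}$. Then \eqref{eq:main} is globally well posed with the usual counterterm $C_\eps[g]=c_\eps gg'$.
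\end{thm}

Brownian motion thus allows $g\in\cC^{1+}$, every $H<\frac12$ allows non-Lipschitz $g$, and $H\le\frac14$ allows every bounded H\"older function. The condition $\kappa>2-\frac1{2H}$ says that $gg'\in\cC^{\kappa-1}$ lies in the range of drifts covered by \cite{CG}. For $H<\frac14$ the theorem is sharp.

\begin{thm}\label{thm:fail}
Let $H<\frac14$. There are trigonometric polynomials $g^n$, converging uniformly to a continuous function $g$, with the following property. If $\eps_n\to0$ fast enough, then the solutions of \eqref{eq:approx} with $b^n=0$ and the usual counterterm converge in probability along even $n$ and along odd $n$, and the two limits are almost surely different.
\end{thm}

To go further we change the counterterm. Let $g_i$, $i\in\ZZ$, be the signed Littlewood--Paley blocks defined in Section \ref{sec:not}, and call a pair \emph{resonant} if it belongs to
\[
\cR=\{(i,j):ij<0,\ |i+j|\le2\}.
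\]
For a resonant pair, let $M_h(g_i,g_j)$ be the bilinear Fourier multiplier with symbol $\exp(\frac12\eta_1\eta_2h^{2H})$. Here $\eta_1\eta_2<0$. Define
\begin{equation}\label{eq:N}
\cN_\eps[g]=\frac12\frac{\mathrm d}{\mathrm da}\sum_{(i,j)\in\cR}\int_0^1q_\eps(h)\big(g_ig_j-M_h(g_i,g_j)\big)\dd h .
\end{equation}
At $\eps=0$ the integral has symbol $\frac1{8\pi H}\log|\eta_1\eta_2|+O(1)$. So $\cN_0[g]$ is, to leading order, the resonant part of $\frac1{8\pi H}(g\log|D|g)'$.

\begin{thm}\label{thm:dist}
Let $\kappa>\kappa_H$, $g\in\cC^\kappa$ and $b\in\cC^{\bar\kappa-1}$. Then \eqref{eq:main} is globally well posed with the counterterm $C_\eps[g]=c_\eps gg'-\cN_\eps[g]$.
\end{thm}

For $H<\frac14$ this allows distributions, and for $H<\frac1{10}$ it allows $g$ to be a Dirac mass.

\subsection{Outline of the paper}
Section \ref{sec:det} contains the deterministic theory. In Section \ref{sec:avg} we build the enhanced field from white noise and two averaged fields. Section \ref{sec:fbm} estimates these fields for fractional Brownian motion. The main results are proved in Section \ref{sec:proofs}, and Section \ref{sec:concl} lists what remains open. Two auxiliary lemmas are proved in the appendix.

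\subsection{Notation}\label{sec:not}
Functions on $\TT^d$ are identified with periodic functions on $\RR^d$. The heat semigroup is $P_t$, with Euclidean kernel $p_t$. We write
\[
z=(t,x),\qquad\bar z=(r,\bar x),\qquad|\bar z-z|=|t-r|^{1/2}+|\bar x-x|,\qquad L=\sqrt{t-s}.
\]
The symbol $\partial$ denotes the derivative in the real parameter $a$, and $\langle a\rangle=1+|a|$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. Implicit constants may depend on the exponents, on $p$ and on $T$.

Let $\varphi_0$ be smooth, even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $i\ge1$ set $\varphi_{\pm i}(\eta)=1_{\pm\eta>0}\big(\varphi_0(2^{-i}\eta)-\varphi_0(2^{1-i}\eta)\big)$. With $g_i=\varphi_i(D)g$ we have $\|g\|_{\cC^\kappa}\simeq\sup_i2^{\kappa|i|}\|g_i\|_\infty$.

\section{Non-linear rough Volterra theory}\label{sec:det}

This section is deterministic and holds on $\TT^d$. Fix $0<\beta\le\alpha<1$ with
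\begin{equation}\label{eq:exp}
\sigma:=2\alpha+\beta>2,\qquad\text{and put}\qquad\mu=\frac{\alpha+\beta}2,\quad\gamma=\alpha+\mu .
\end{equation}
Then $\gamma+\mu=\sigma$ and $1<\gamma<2$.

\subsection{Enhanced fields and solutions}
A \emph{regular driver} is a pair of bounded measurable functions $\Xi(z,a)$ and $B(z,a)$ that vanish for $t<0$ and have bounded derivatives of all orders in $a$. For bounded $f$, the equation
\begin{equation}\label{eq:reg}
\partial_t\theta=\Delta\theta+\Xi(z,\theta)+B(z,\theta)+f
\end{equation}
has unique global mild solutions and satisfies the comparison principle.

Let $I_{s,t}[F](x)=\int_s^t\int p_{t-r}(x-\bar x)F(\bar z)\dd\bar x\dd r$. The \emph{enhanced field} of the driver is $\bX=(X,Y,Z)$, where
\begin{align*}
X_{s,t}(x,a)&=I_{s,t}\big[\Xi(\bar z,a)\big](x),\\
Y_{s,t}(x,a)&=I_{s,t}\big[\partial\Xi(\bar z,a)(\bar x-x)\big](x),\\
Z_{s,t}(x,a)&=I_{s,t}\big[\partial\Xi(\bar z,a)\big(X(\bar z,a)-X(z,a)\big)+B(\bar z,a)\big](x).
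\end{align*}
Here $X(z,a)=X_{0,t}(x,a)$ for $t>0$, and $X(z,a)=0$ for $t\le0$. Consider the bounds
\begin{equation}\label{eq:model}
\begin{gathered}
|X_{s,t}|\le KL^\alpha,\qquad|\partial X_{s,t}|\le KL^\mu,\qquad|\partial^2X_{s,t}|\le KL^\beta,\\
|Y_{s,t}|\le KL^{1+\mu},\qquad|\partial Y_{s,t}|\le KL^{1+\beta},\qquad|Z_{s,t}|\le KL^\gamma,\qquad|\partial Z_{s,t}|\le KL^{\alpha+\beta}.
\end{gathered}
\end{equation}
Let $\|\bX\|$ be the least constant such that they hold with $K=\|\bX\|\langle a\rangle^{\beta/2}$, for all $s<t\le T$, $x$ and $a$. A general enhanced field is a limit in this norm of the fields of regular drivers.

Given functions $\theta$ and $\psi$, with values in $\RR$ and $\RR^d$, we write $a=\theta(z)$ and set
\begin{align*}
U(\bar z,z)&=\theta(\bar z)-\theta(z)-X(\bar z,a)+X(z,a)-\psi(z)\cdot(\bar x-x),\\
\Theta_{s,t}(x)&=X_{s,t}(x,a)+\psi(z)\cdot Y_{s,t}(x,a)+Z_{s,t}(x,a),\\
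R_{s,t}&=\theta_t-P_{t-s}\theta_s-\Theta_{s,t}-I_{s,t}[f].
\end{align*}

\begin{defn}\label{def:sol}
A continuous function $\theta$ on $[0,T]\times\TT^d$ with $\theta_0=u_0$ \emph{solves the equation driven by $\bX$ with forcing $\lambda\in\RR$} if there are a bounded function $\psi$ and a constant $M$ such that, with $f=\lambda$,
\[
|U(\bar z,z)|\le M|\bar z-z|^\gamma,\qquad|R_{s,t}(x)|\le ML^\sigma
\]
for all $0\le r\le t\le T$, $0\le s<t$ and $x,\bar x\in\RR^d$.
\end{defn}

Since $\gamma>1$, the function $\psi$ is determined by $\theta$. Since $\sigma>2$, the second bound says that $\theta_t-P_tu_0-\lambda t$ is the limit of the Riemann--Volterra sums $\sum_{[s,r]}P_{t-r}\Theta_{s,r}$ over partitions of $[0,t]$.

\subsection{A priori estimates}

\begin{prop}\label{prop:apriori}
Let $\theta$ be a continuous mild solution of \eqref{eq:reg} on $[t_0,t_1]$, with $t_1\le T$. Suppose that $A,K\ge1$, $|\theta-a_0|\le A$, $|f|\le K$, and that \eqref{eq:model} holds for $|a-a_0|\le A$. There is $c\in(0,1)$, depending only on $\alpha,\beta,d,T$, such that the following holds with $\delta=(c/KA)^{1/\beta}$.

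There is a function $\psi$ such that, for $t\in(t_0,t_1]$, $\ell=\delta\wedge\sqrt{t-t_0}$, $s,r\in[t-\ell^2/4,t]$ and $\rho=|\bar z-z|/\ell$,
\begin{equation}\label{eq:contr}
\begin{gathered}
|\theta(\bar z)-\theta(z)|\lesssim A\rho^\alpha,\qquad|U(\bar z,z)|\lesssim A\rho^\gamma,\\
\ell|\psi(z)|\lesssim A,\qquad\ell|\psi(\bar z)-\psi(z)|\lesssim A\rho^{\gamma-1},
\end{gathered}
\end{equation}
and $|R_{s,t}|\lesssim A(L/\ell)^\sigma$. Moreover,
\begin{equation}\label{eq:layer}
\|\theta_t-P_{t-t_0}\theta_{t_0}\|_\infty\lesssim KA^2(t-t_0)^{\beta/2}\qquad\text{if }t-t_0\le\delta^2 .
\end{equation}
\end{prop}

\begin{proof}
For now let $\delta$ be any positive number with $K\delta^\beta\le1$, and let $\ell(t)=\delta\wedge\sqrt{t-t_0}$. Define
\[
N(\delta)=\sup_{x,\ 0<L\le\ell(t)}\Big(\frac{\ell(t)}L\Big)^\gamma\big|\theta_t(x)-P_{t-s}\theta_s(x)-X_{s,t}(x,\theta(z))\big|,\qquad M=N(\delta)+A.
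\]
The driver is bounded, so $N(\delta)$ is finite and tends to $0$ with $\delta$. Fix $z$, and put $\ell=\ell(t)$ and $a=\theta(z)$. On the slab $[t-\ell^2/4,t]\times\RR^d$ we have $\frac{\sqrt3}2\ell\le\ell(r)\le\ell$.

\emph{Step 1: \eqref{eq:contr} holds with $M$ in place of $A$.} Lemma \ref{lem:schauder}, applied on unit time intervals to $X(\cdot,a)$ and $\partial X(\cdot,a)$, gives
\begin{equation}\label{eq:Xhol}
|X(\bar z,a)-X(z,a)|\lesssim K|\bar z-z|^\alpha,\qquad|\partial X(\bar z,a)-\partial X(z,a)|\lesssim K|\bar z-z|^\mu .
\end{equation}
For $s<r$ in the slab we have $|\theta_r-P_{r-s}\theta_s|\lesssim M(\sqrt{r-s}/\ell)^\alpha$. The same lemma gives $|\theta(\bar z)-a|\lesssim M\rho^\alpha$.

Next let $v=\theta-X(\cdot,a)$ and $\bar a=\theta(\bar z)$. Then
\begin{align*}
|v_r(\bar x)-P_{r-s}v_s(\bar x)|&\lesssim M\big(\sqrt{r-s}/\ell\big)^\gamma+|X_{s,r}(\bar x,\bar a)-X_{s,r}(\bar x,a)|\\
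&\lesssim M\big((\sqrt{t-s}+|\bar x-x|)/\ell\big)^\gamma ,
\end{align*}
because $K\ell^\mu\le1$ and $\mu+\alpha=\gamma$. Also $|v(\bar z)-v(z)|\lesssim M(1+\rho)$. Lemma \ref{lem:schauder} with exponent $\gamma$ produces $\psi(z)$, with $\ell|\psi(z)|\lesssim M$ and $|U(\bar z,z)|\lesssim M\rho^\gamma$.

Finally, let $y=(r,\bar x+e)$ with $|e|=|\bar z-z|$. Then
\begin{multline*}
(\psi(\bar z)-\psi(z))\cdot e=U(y,z)-U(\bar z,z)-U(y,\bar z)\\
-[X(y,\bar a)-X(\bar z,\bar a)]+[X(y,a)-X(\bar z,a)].
\end{multline*}
By \eqref{eq:Xhol} the last line is $O(K|e|^\mu|\bar a-a|)=O(M\rho^\gamma)$. This gives the bound on the increments of $\psi$.

\emph{Step 2: sewing.} We have $\Theta_{s,t}(x)=I_{s,t}[F_z](x)$, where
\[
F_z(\bar z)=\Xi(\bar z,a)+B(\bar z,a)+\partial\Xi(\bar z,a)\big[X(\bar z,a)-X(z,a)+\psi(z)\cdot(\bar x-x)\big].
\]
Let $L\le\ell/2$ and $r=(s+t)/2$. The semigroup property gives
\[
(R_{s,t}-R_{r,t}-P_{t-r}R_{s,r})(x)=\int p_{t-r}(x-\bar x)E(\bar x)\dd\bar x,\qquad E(\bar x)=I_{s,r}[F_{\bar z}-F_z](\bar x).
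\]
Recentre $F_z$ at $\bar z$, using $X(\bar z,a)-X(z,a)+\psi(z)\cdot(\bar x-x)=\bar a-a-U(\bar z,z)$. With all fields evaluated at $\bar x$, we obtain
\begin{align*}
E={}&\big[X_{s,r}(\bar a)-X_{s,r}(a)-\partial X_{s,r}(a)(\bar a-a)\big]+\partial X_{s,r}(a)U(\bar z,z)\\
&+\big[Z_{s,r}(\bar a)-Z_{s,r}(a)\big]+\psi(\bar z)\cdot\big[Y_{s,r}(\bar a)-Y_{s,r}(a)\big]+\big[\psi(\bar z)-\psi(z)\big]\cdot Y_{s,r}(a).
\end{align*}
Up to a constant times $K$, the five terms are bounded by
\[
L^\beta M^2\rho^{2\alpha},\quad L^\mu M\rho^\gamma,\quad L^{\alpha+\beta}M\rho^\alpha,\quad\ell^{-1}L^{1+\beta}M^2\rho^\alpha,\quad\ell^{-1}L^{1+\mu}M\rho^{\gamma-1}.
\]
Since $L/\ell\lesssim\rho$ and $L\le\ell\le1$, each of these is $O(\ell^\beta M^2\rho^\sigma)$. Hence
\[
\|R_{s,t}\|_\infty\le\|R_{s,r}\|_\infty+\|R_{r,t}\|_\infty+CK\ell^\beta M^2(L/\ell)^\sigma .
\]
We iterate this along dyadic subintervals. The condition $L\le\ell/2$ is inherited by both halves. On an interval of length $h$ the remainder is $O(h^{1+\alpha/2})$, with a constant depending on the driver. Indeed, the right side of \eqref{eq:reg} differs from $F_z+f$ by $O(|\bar z-z|^\alpha+|\bar z-z|)$. So the remainders at the finest level do not contribute in the limit. Since $\sigma>2$,
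\begin{equation}\label{eq:R}
|R_{s,t}|\lesssim K\ell^\beta M^2(L/\ell)^\sigma\qquad\text{for }L\le\ell/2 .
\end{equation}

\emph{Step 3: closing the estimate.} For $L\le\ell/2$, \eqref{eq:R} and the bounds on $Y$, $Z$ and $f$ give
\begin{equation}\label{eq:close}
|\theta_t(x)-P_{t-s}\theta_s(x)-X_{s,t}(x,a)|\lesssim K\ell^\beta M^2(L/\ell)^\gamma .
\end{equation}
For $\ell/2\le L\le\ell$ the left side is at most $3A$. Therefore
\[
N(\delta)\le12A+C_0K\delta^\beta(N(\delta)+A)^2,\qquad N(\delta)\le\max\{4N(\delta/2),12A\}.
\]
Take $c<1$ with $53^2C_0c\le1$, and suppose $KA\delta^\beta\le c$. If $N(\delta/2)\le13A$, the second inequality gives $N(\delta)\le52A$, and then the first gives $N(\delta)\le13A$. Since $N(2^{-k}\delta)\to0$, induction yields $M\le14A$. This proves \eqref{eq:contr} and the bound on $R$.

By \eqref{eq:close}, $\|\theta_t-P_{t-s}\theta_s\|_\infty\lesssim KA^2\ell^\beta$ for $L\le\ell/2$. Summing this over the consecutive times $t_0+(3/4)^k(t-t_0)$ gives \eqref{eq:layer}.
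\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}[Global existence]\label{thm:exist}
Let $\bX^n\to\bX$, where the $\bX^n$ come from regular drivers. Let $\theta^{n,\lambda}$ solve the corresponding equation \eqref{eq:reg} with $f=\lambda$ and initial value $u_0\in C^2(\TT^d)$. For each $\lambda$, this sequence is bounded in the parabolic H\"older space of exponent $\alpha$ on $[0,T]\times\TT^d$. Each of its uniform limit points solves the equation driven by $\bX$ with forcing $\lambda$.
\end{thm}

\begin{proof}
Constants in this proof may depend on $\sup_n\|\bX^n\|$, $\lambda$ and $u_0$, but not on $n$.

We first bound $\theta^{n,\lambda}$ by barriers, as in \cite{ES}. Start \eqref{eq:reg} at a time $t_0\ge0$ from the constant $a_0=\pm m$, where $m\ge1$. Until the solution leaves $[a_0-1,a_0+1]$, Proposition \ref{prop:apriori} applies with $A=1$ and $K=Cm^{\beta/2}$. By \eqref{eq:layer}, this takes a time at least $c'K^{-2/\beta}=c''/m$. By comparison, $\|\theta^{n,\lambda}_t\|_\infty$ needs a time at least $c''/m$ to grow from $m$ to $m+1$. Since $\sum1/m=\infty$, the solutions are uniformly bounded on $[0,T]$.

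Extend $\theta^{n,\lambda}$ by $u_0$ to $[-1,0]$. The extension solves \eqref{eq:reg} with $f=-\Delta u_0$ for $t<0$. Apply Proposition \ref{prop:apriori} with $t_0=-1$. For $t\ge0$ we have $\ell=\delta$, independently of $n$. So $\theta^{n,\lambda}$ and the associated functions $\psi^{n,\lambda}$ are bounded in H\"older norms.

The two inequalities of Definition \ref{def:sol} hold with a uniform constant. For time separations below $\delta^2/4$ this is the proposition, and for larger separations it follows from boundedness. Both inequalities pass to the limit along any subsequence on which $\theta^{n,\lambda}$ and $\psi^{n,\lambda}$ converge uniformly.
\end{proof}

\begin{thm}[Strict comparison]\label{thm:comp}
Let $\theta^1$ and $\theta^2$ solve the equation driven by $\bX$, with the same initial value and with forcings $\lambda_1<\lambda_2$. Then $\theta^1<\theta^2$ on $(0,T]\times\TT^d$. In particular, for a given $u_0$ the solution is unique for all but countably many $\lambda$.
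\end{thm}

\begin{proof}
Let $w=\theta^2-\theta^1$ and $a_k=\theta^k(z)$.

We first treat small times. Take $L=\sqrt t$ and $\bar z=(0,\bar x)$ with $|\bar x-x|\le L$. The bound on $U$ reads
\[
u_0(\bar x)-a_k+X(z,a_k)-\psi^k(z)\cdot(\bar x-x)=O(L^\gamma),\qquad k=1,2.
\]
Subtract these two relations and vary $\bar x$. As $|\partial X(z,\cdot)|\lesssim L^\mu$, we find for small $t$ that $|a_2-a_1|\lesssim L^\gamma$ and $|\psi^2(z)-\psi^1(z)|\lesssim L^{\gamma-1}$. By \eqref{eq:model}, the two terms $\Theta_{0,t}(x)$ then differ by $O(L^{\gamma+\mu})=O(L^\sigma)$. So
\[
w(z)=(\lambda_2-\lambda_1)t+O(t^{\sigma/2})
\]
uniformly in $x$, and this is positive for small $t>0$.

If the claim fails, there is a first time $t>0$ at which $w(t,x)=0$ for some $x$. Then $a_1=a_2$, and the bound on $U$ with $r=t$ gives
\[
0\le w(t,\bar x)=(\psi^2(z)-\psi^1(z))\cdot(\bar x-x)+O(|\bar x-x|^\gamma).
\]
Hence $\psi^1(z)=\psi^2(z)$, and the two terms $\Theta_{s,t}(x)$ are equal for every $s<t$. It follows that
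\[
0\ge w(z)-P_{t-s}w_s(x)=(\lambda_2-\lambda_1)(t-s)+O\big((t-s)^{\sigma/2}\big),
\]
which is impossible for $s$ close to $t$.

For fixed $z$, the values at $z$ of the solutions with forcing $\lambda$ span an interval. The interiors of these intervals are disjoint for different $\lambda$, so only countably many are non-empty. Letting $z$ run through a countable dense set proves the last claim.
\end{proof}

\section{Averaged fields of first and second order}\label{sec:avg}

From now on $d=2$. Fix $0<\nu_0\le\nu_2$ with $2\nu_0+\nu_2<1$, and let $\nu_1=(\nu_0+\nu_2)/2$. Take $\alpha=1-\nu_0$ and $\beta=1-\nu_2$. Then $\mu=1-\nu_1$ and \eqref{eq:exp} holds.

For $g\in C_b^\infty$ put $G(t,a)=1_{t\ge0}\,g(a+\omega_t)$. We consider regular drivers with $\Xi=G\xi_\eps$ and with $B=B(t,a)$ independent of $x$. The \emph{second order averaged field} is
\begin{equation}\label{eq:S}
S_{s,t}(a)=\int_s^t\Big(B(r,a)+\partial G(r,a)\int_0^rq_\eps(h)G(r-h,a)\dd h\Big)\dd r .
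\end{equation}
For a fixed $\delta>0$, we measure the pair $(T^\omega g,S)$ by the least $K$ such that, for $0\le s<t\le T$,
\begin{equation}\label{eq:avgnorm}
\begin{aligned}
|\partial^kT^\omega_{s,t}g(a)|&\le K\langle a\rangle^{\beta/4}L^{2-\nu_k+\delta},&&k=0,1,2,\\
|\partial^kS_{s,t}(a)|&\le K\langle a\rangle^{\beta/2}L^{2-\nu_0-\nu_{k+1}},&&k=0,1 .
\end{aligned}
\end{equation}

The white noise enters through three fields, defined for $h_1,h_2>0$:
\begin{gather*}
\zeta(h_1)=P_{h_1}\xi_\eps,\qquad Q(h_1,h_2)=P_{h_1}\big(\xi_\eps P_{h_2}\xi_\eps\big)-q_\eps(h_2),\\
\tilde Q(h_1,h_2)=Q(h_1,h_2)-\zeta(h_1)\zeta(h_1+h_2).
\end{gather*}
We write $D_k=h_k\partial_{h_k}$. On bounded intervals, $|q_\eps^{(k)}(h)|\lesssim h^{-1-k}$ uniformly in $\eps\ge0$.

\begin{lem}\label{lem:wn}
Let $i,j\le2$ and $p<\infty$. As $\eps\to0$, the fields
\begin{gather*}
h_1^{(1+\delta)/2}D_1^i\zeta,\qquad h_1^{1+\delta/2}D_1^i\nabla\zeta,\qquad(h_1h_2)^{(1+\delta)/2}D_1^iD_2^jQ,\\
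1_{h_1\le16h_2}\,h_1^{\delta/2}h_2\,D_1^iD_2^j\tilde Q
\end{gather*}
converge in $L^p(\Omega)$, for the supremum norm over $x$ and over bounded ranges of $h_1,h_2$. The limits do not depend on $\chi$.
\end{lem}

\begin{proof}
Let $\bar p_h$ be the periodic heat kernel, so that $\|\bar p_h\|_{L^2}\lesssim h^{-1/2}$. For $\eps=0$, the variables $\zeta$ and $Q$ at the point $x$ are Wiener integrals of order one and two. Their kernels are $\bar p_{h_1}(x-y_1)$ and $\bar p_{h_1}(x-y_1)\bar p_{h_2}(y_1-y_2)$, with $L^2$ norms $O(h_1^{-1/2})$ and $O((h_1h_2)^{-1/2})$.

The variable $\tilde Q$ has mean $-q_\eps(2h_1+h_2)=O(h_2^{-1})$. Its centred part has kernel
\[
\bar p_{h_1}(x-y_1)\big[\bar p_{h_2}(y_1-y_2)-\bar p_{h_1+h_2}(x-y_2)\big].
\]
For $h_1\lesssim h_2$, the bracket has $L^2(\mathrm dy_2)$ norm $O\big(h_2^{-1}(\operatorname{dist}(x,y_1)+\sqrt{h_1})\big)$. So the kernel has $L^2$ norm $O(h_2^{-1})$.

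These bounds are preserved by any number of applications of $D_1$, $D_2$ and $\sqrt{h_1}\nabla_x$. Mollification acts on the kernels as an $L^2$ contraction that converges strongly to the identity. By hypercontractivity, the same bounds and the convergence hold in every $L^p(\Omega)$.

Now apply the Sobolev embedding on boxes where $h_1,h_2$ range over dyadic intervals and $x$ ranges over a square of side $\sqrt{h_1}$. There are $O(h_1^{-1})$ such squares. For large $p$, the extra powers $\delta/2$ make the sum of the $p$-th moments over all boxes finite. Dominated convergence concludes the proof.
\end{proof}

\begin{prop}\label{prop:lift}
Suppose that $\eps_n\to0$ and that $(T^\omega g^n,S^n)$ converges in probability in the norm \eqref{eq:avgnorm}. Then $\bX^n$ converges in probability. The limit depends only on $\xi$ and on the limit of $(T^\omega g^n,S^n)$.
\end{prop}

\begin{proof}
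We suppress $x$ and $a$. Since $\nabla_x p_h(x-\bar x)=\frac{\bar x-x}{2h}p_h(x-\bar x)$, we have
\[
X_{s,t}=\int_s^tG(r)\zeta(t-r)\dd r,\qquad Y_{s,t}=2\int_s^t\partial G(r)(t-r)\nabla\zeta(t-r)\dd r .
\]
With $s_1=s-L^2$, the definition of $Z$ gives
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_{s,t}=S_{s,t}-\partial X_{s,t}\,X_{s_1,t}&+\int_s^t\!\!\int_{s_1}^r\partial G(r)G(v)\,Q(t-r,r-v)\dd v\dd r\\
&+\int_s^t\!\!\int_{-\infty}^{s_1}\partial G(r)G(v)\,\tilde Q(t-r,r-v)\dd v\dd r .
\end{aligned}
\end{equation}
These expressions are multilinear in the averaged fields and in the fields of Lemma \ref{lem:wn}. It therefore suffices to bound them by the corresponding norms, which we normalize to one together with the weights in $a$.

Multiplying $\partial^kG$ by the indicator of a time interval preserves \eqref{eq:avgnorm}. This takes care of the sharp limits of integration. If $\phi$ is smooth and supported in an interval of length $h$, integration by parts gives
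\[
\Big|\int\partial^kG\,\phi\Big|\lesssim h^{1-(\nu_k-\delta)/2}\cdot h\|\phi'\|_\infty .
\]
The product form of this estimate holds on rectangles, with the mixed derivative of $\phi$.

Insert a smooth dyadic partition of unity in $h_1=t-r$. The piece at scale $h_1$ contributes $h_1^{(1-\nu_k)/2}$ to $\partial^kX$, and $h_1^{1-\nu_{k+1}/2}$ to $\partial^kY$. Summing over $h_1\lesssim L^2$ gives the first five bounds in \eqref{eq:model}. They also control the product term in \eqref{eq:Z} and its derivative.

The two double integrals and their derivatives in $a$ involve $\partial^kG(r)\,\partial^lG(v)$, with $(k,l)$ equal to $(1,0)$, $(2,0)$ or $(1,1)$. In each case $\nu_k+\nu_l<1$, and we must prove the bound $L^{2-\nu_k-\nu_l}$. Decompose dyadically in $h_2=r-v$ as well.

In the integral of $Q$ we have $h_1,h_2\lesssim L^2$. A piece with $h_2\ge h_1$ is supported in a rectangle with sides of order $h_1$ and $h_2$. It contributes $h_1^{(1-\nu_k)/2}h_2^{(1-\nu_l)/2}$. A piece with $h_2<h_1$ is cut smoothly in $r$ into $O(h_1/h_2)$ pieces, each supported in a square with side of order $h_2$. Together they contribute $h_1^{1/2}h_2^{(1-\nu_k-\nu_l)/2}$.

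In the integral of $\tilde Q$ we have $h_1\lesssim L^2\lesssim h_2$, and a piece contributes $h_1^{1-\nu_k/2}h_2^{-\nu_l/2}$. All three dyadic sums are $O(L^{2-\nu_k-\nu_l})$.
\end{proof}

\begin{rem}
Nothing has been assumed about the law of $\omega$ so far. If we allow the path-dependent counterterm for which $S=0$, then convergence of the ordinary averaged fields $T^\omega g^n$ in \eqref{eq:avgnorm} is enough. For any such path, Theorems \ref{thm:exist} and \ref{thm:comp} give global existence for every $\lambda$ and uniqueness for all but countably many. The next section shows that for fractional Brownian motion the counterterm can be a deterministic function of $u$.
\end{rem}

\section{Averaged fields with fractional noise}\label{sec:fbm}

We use the Mandelbrot--van Ness representation
\[
\omega_t=c_H\int_{-\infty}^t\big[(t-s)^{H-1/2}-(-s)_+^{H-1/2}\big]\dd\mathsf W_s .
\]
Let $(\cF_t)$ be the filtration of the increments of the Brownian motion $\mathsf W$, and $\EE_v=\EE[\,\cdot\,|\cF_v]$. Given $\cF_v$, the variable $\omega_r$ is Gaussian with variance $\Sigma(\tau)=c_H'\tau^{2H}$, where $\tau=r-v$.

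\subsection{First order}
Let $f$ be bounded with spectrum in $\{|\eta|\simeq J\}$, where $J\ge1$. By the heat kernel estimate \cite[Lemma 2.4]{BCD}, convolution with a Gaussian of variance $s$ reduces $\|f\|_\infty$ by a factor $Ce^{-csJ^2}$. Thus
\begin{equation}\label{eq:gauss}
|\EE_vf(a+\omega_r)|\lesssim e^{-cJ^2\tau^{2H}}\|f\|_\infty .
\end{equation}
Lemma \ref{lem:ssl} gives, for $\nu\in(0,1)$ and $2\le p<\infty$,
\begin{equation}\label{eq:first}
\|T^\omega_{s,t}f(a)\|_p\lesssim J^{-\nu/(2H)}L^{2-\nu}\|f\|_\infty .
\end{equation}
For $J\simeq1$ this holds trivially, without any spectral condition.

\subsection{Second order}
Fix $i,j\in\ZZ$ and let $J=2^{\max(|i|,|j|)}$. Let $f_1,f_2$ be bounded by $1$, with spectra in the supports of $\varphi_i$ and $\varphi_j$. Put $M_h=M_h(f_1,f_2)$ if $(i,j)\in\cR$, and $M_h=f_1f_2$ otherwise. For $\eps\ge0$ define
\[
\Phi_r(a)=\int_0^\infty q_\eps(h)\big[1_{h<r}\,f_1(a+\omega_r)f_2(a+\omega_{r-h})-1_{h<1}\,M_h(a+\omega_r)\big]\dd h .
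\]
The next estimate is the source of the counterterm \eqref{eq:N}.

\begin{lem}\label{lem:second}
For $\nu\in(0,1)$ and $2\le p<\infty$, uniformly in $a$, $i$, $j$ and $\eps\ge0$,
\[
\Big\|\int_s^t\Phi_r(a)\dd r\Big\|_p\lesssim\log(2J)\,J^{-\nu/(2H)}L^{2-\nu}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:ssl}, it suffices to prove that for $0\le v<r\le T$
\begin{equation}\label{eq:goal}
\|\EE_v\Phi_r\|_p\lesssim\log(2J)\,(J^{1/H}\tau)^{-\nu/2}.
\end{equation}
In the resonant case $\eta_1\eta_2\simeq-J^2$ on the spectrum. Hence $\|M_h\|_\infty\lesssim e^{-cJ^2h^{2H}}$ and $\|M_h-f_1f_2\|_\infty\lesssim J^2h^{2H}$. In both cases, Bernstein's inequality shows that for $h<r\wedge1$ the bracket in $\Phi_r$ has $L^p$ norm $O(1\wedge Jh^H)$. Therefore
\begin{equation}\label{eq:triv}
\|\Phi_r\|_p\lesssim\log(2J)+\log_+(1/r).
\end{equation}
As $\tau\le r$, this proves \eqref{eq:goal} if $\tau\le J^{-1/H}$ or $J\le8$. The case $\tau>1$ follows from the case $\tau=1$ by the tower property. So let $J\ge16$ and $J^{-1/H}\le\tau\le1$. For a non-resonant pair we then have $|\eta_1+\eta_2|\simeq J$ on the spectrum. We split the integral at $h=\tau/2$.

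\emph{Step 1: the range $h>\tau/2$.} The term containing $M_h$ contributes $O(\log J\,e^{-cJ^2\tau^{2H}})$. For resonant pairs this follows from the bound on $\|M_h\|_\infty$, and for the others from \eqref{eq:gauss}.

The remaining term is $f_1(a+\omega_r)\,\mathcal I$, where
\[
\mathcal I=\int_{\tau/2}^rq_\eps(h)f_2(a+\omega_{r-h})\dd h
\]
is $\cF_{r-\tau/2}$-measurable and $O(\log J)$. If $|i|\ge|j|$, we condition first on $\cF_{r-\tau/2}$ and apply \eqref{eq:gauss} to $f_1$. If $|j|>|i|$, we integrate by parts in $h$ and use \eqref{eq:first} for $f_2$, together with $|q_\eps'(h)|\lesssim h^{-2}$. This gives $\|\mathcal I\|_p\lesssim(J^{1/H}\tau)^{-\nu/2}$.

\emph{Step 2: conditional covariances for $h\le\tau/2$.} Put
\[
m=\eta_1+\eta_2,\qquad W=\EE_v(\omega_r-\omega_{r-h}),\qquad\varrho=(h/\tau)^{1-H}.
\]
The representation of $\omega$ gives $\EE W^2\lesssim h^2\int_{\tau/2}^\infty s^{2H-3}\dd s$. Thus
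\begin{equation}\label{eq:W}
\|W\|_p\lesssim\varrho h^H,\qquad|\Sigma(\tau)-\Sigma(\tau-h)|\lesssim\varrho h^H\tau^H .
\end{equation}
Let $V(\eta)$ be the variance of $\eta_1\omega_r+\eta_2\omega_{r-h}$ given $\cF_v$, and let $V_0(\eta)=m^2\Sigma(\tau)-\eta_1\eta_2h^{2H}$. The conditional variance of $\omega_r-\omega_{r-h}$ is $h^{2H}-\EE W^2$. Expanding $V$ therefore yields
\begin{equation}\label{eq:V}
V-V_0=-m\eta_2\big(\Sigma(\tau)-\Sigma(\tau-h)\big)+\eta_1\eta_2\,\EE W^2 .
\end{equation}
Conditioning further on $\cF_{r-h}$ shows that $V\ge\eta_1^2\Sigma(h)$. Also
\[
m\omega_{r-h}=(\eta_1\omega_r+\eta_2\omega_{r-h})-\eta_1(\omega_r-\omega_{r-h}),
\]
so that $|m|\,\Sigma(\tau-h)^{1/2}\le V^{1/2}+|\eta_1|h^H$. Together these give
\begin{equation}\label{eq:lnd}
V\gtrsim m^2\tau^{2H}+\eta_1^2h^{2H}.
\end{equation}

\emph{Step 3: non-resonant pairs, $h\le\tau/2$.} By \eqref{eq:lnd}, the conditional law of $(\omega_r,\omega_{r-h})$ is that of $(\zeta_0+\zeta_1,\zeta_0+\zeta_2)$, where $\zeta_0$ is an independent centred Gaussian of variance $c\tau^{2H}$. The function
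\[
a\mapsto f_1(a+\zeta_1)\big[f_2(a+\zeta_2)-f_2(a+\zeta_1)\big]
\]
has spectrum in $\{|\eta|\simeq J\}$ and is $O(1\wedge J|\zeta_1-\zeta_2|)$. Averaging over $\zeta_0$ first, we see that the conditional expectation of the bracket has $L^p$ norm $O\big(e^{-cJ^2\tau^{2H}}(1\wedge Jh^H)\big)$. Integration against $\mathrm dh/h$ gives $O(\log J\,e^{-cJ^2\tau^{2H}})$.

\emph{Step 4: resonant pairs, $h\le\tau/2$.} The conditional expectation of the bracket is a bilinear multiplier applied to $(f_1,f_2)$ and evaluated at $a+\EE_v\omega_r$. Its symbol is
\[
e^{-\mathrm i\eta_2W-V/2}-e^{-V_0/2}=(e^{-\mathrm i\eta_2W}-1)e^{-V/2}-\frac{V-V_0}2\int_0^1e^{-(sV+(1-s)V_0)/2}\dd s .
\]
We may multiply it by a smooth cutoff at scale $J$, supported where $|\eta_1|\simeq|\eta_2|\simeq J$ and $\eta_1\eta_2<0$.

Put $k=Jh^H$ and use the variables $y_1=m\tau^H$, $y_2=\eta_2/J$. Since $J\tau^H\ge1$, the cutoff has bounded derivatives in $y$, and $|y_2|\simeq1$ on its support. There, both $V$ and $V_0$ are at least $c(y_1^2+k^2)$. They are quadratic forms in $y$ with coefficients $O(1+k^2)$. By \eqref{eq:W} and \eqref{eq:V}, the coefficients of $V-V_0$ are $O(\varrho k(1+k))$.

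Consequently the truncated symbol and its first two derivatives in $y$ are bounded by
\[
C(\varrho k+J|W|)(1+J|W|)\,e^{-c(y_1^2+k^2)}.
\]
The $L^1$ norm of an inverse Fourier transform is invariant under linear changes of variables. In two dimensions it is bounded by the $H^2$ norm of the symbol. Since $\|JW\|_p\lesssim\varrho k$, the conditional expectation has $L^p$ norm $O(\varrho ke^{-ck^2})$. Finally,
\[
\int_0^{\tau/2}\varrho ke^{-ck^2}\,\frac{\mathrm dh}h\le J\tau^{H-1}\int_0^\infty e^{-cJ^2h^{2H}}\dd h\lesssim(J^{1/H}\tau)^{H-1}.
\]
As $1-H\ge\frac12>\frac\nu2$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Convergence of the averaged fields}
Let $\kappa>\kappa_H$. By lowering $\kappa$ we may assume $\kappa<2$. Put $\kappa_-=\max\{0,-\kappa\}$, so that $\bar\kappa=\kappa-\kappa_-$. The condition $\kappa>\kappa_H$ gives $4H\kappa_-+2H(2-\kappa)<1$. We can therefore fix the exponents of Section \ref{sec:avg} so that $\nu_0>2H\kappa_-$ and $\nu_2>2H(2-\kappa)$. Then
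\begin{equation}\label{eq:room}
\frac{\nu_k}{2H}>k-\kappa\quad(k=0,1,2),\qquad\frac{\nu_0+\nu_{k+1}}{2H}>k+1-\bar\kappa\quad(k=0,1).
\end{equation}

\begin{prop}\label{prop:conv}
Let $(\eps_n,g^n,b^n)$ be an approximation of $(g,b)$, and let
\[
B^n(t,a)=1_{t\ge0}\big(b^n-c_{\eps_n}g^n(g^n)'+\cN_{\eps_n}[g^n]\big)(a+\omega_t).
\]
For small $\delta>0$, the pair $(T^\omega g^n,S^n)$ converges in probability in the norm \eqref{eq:avgnorm}. The limit depends only on $g$, $b$ and $\omega$.
\end{prop}

\begin{proof}
First let $g$ and $b$ be smooth. The set $\cR$ and the symbol of $M_h$ are symmetric, so
\[
\cN_\eps[g]=\sum_{(i,j)\in\cR}\int_0^1q_\eps(h)\big(g_i'g_j-M_h(g_i',g_j)\big)\dd h .
\]
Let $\Phi^{ij}$ be the process $\Phi$ built from $f_1=g_i'$ and $f_2=g_j$. Then
\[
T^\omega g=\sum_iT^\omega g_i,\qquad S_{s,t}=\sum_iT^\omega_{s,t}b_i+\sum_{i,j}\int_s^t\Phi^{ij}_r\dd r .
\]
We have $\|g_i'\|_\infty\|g_j\|_\infty\lesssim J^{1-\bar\kappa}\|g\|_{\cC^\kappa}^2$, and there are $O(\log(2J))$ pairs with a given $J$. A derivative in $a$ produces terms of the same form and costs a factor $J$.

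Apply \eqref{eq:first} to $\partial^kg_i$, with $\nu$ slightly below $\nu_k$. Apply \eqref{eq:first} to $\partial^kb_i$ and Lemma \ref{lem:second} to $\partial^k\Phi^{ij}$, with $\nu$ slightly below $\nu_0+\nu_{k+1}<1$. By \eqref{eq:room}, each block satisfies the pointwise $L^p$ version of \eqref{eq:avgnorm}, with a spare power of $L$ and a factor $J^{-c}$. Here $c>0$ does not depend on $p$.

For large $p$, the Sobolev embedding on $a$-intervals of length $1/J$ and Kolmogorov's criterion in time convert this into an $L^p$ bound for the norm \eqref{eq:avgnorm}, at the cost of a factor $J^{1/p}$. So the series converge absolutely in $L^p(\Omega)$, uniformly in $\eps\in[0,1]$. They define bounded linear maps of $g\in\cC^\kappa$ and $b\in\cC^{\bar\kappa-1}$, and a bounded bilinear map of $g$.

It remains to let $\eps\to0$ in a single block. For each $r>0$, dominated convergence in $h$ shows that $\Phi_r^{ij}(a)$ and its derivatives in $a$ converge in $L^p$, uniformly in $a$. By \eqref{eq:triv} they are dominated by a multiple of $1+|\log r|$. By H\"older's inequality, the time integrals converge with any H\"older exponent below one. The previous paragraph and dominated convergence in $(i,j)$ complete the proof.
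\end{proof}

\section{Existence and uniqueness of the gPAM}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Propositions \ref{prop:conv} and \ref{prop:lift} give part (i) of Definition \ref{def:wp}. Every subsequence has a further subsequence along which $\bX^n\to\bX$ almost surely, and we work along such a subsequence. Theorem \ref{thm:exist} gives existence.

Let $u^{n,\lambda}=\theta^{n,\lambda}+\omega$ solve \eqref{eq:approx} with the additional constant forcing $\lambda$. The counterterm is a deterministic function of $u$. Hence $u^{n,\lambda}$ is obtained from $u^n$ by replacing $\omega_t$ with $\omega_t+\lambda t$.

The function $t\mapsto t$ belongs to the Cameron--Martin space of $\omega$ on $[0,T]$ (see \cite{NVV}). So the laws of $\omega_t+\lambda t$ and $\omega_t-\lambda t$ are at total variation distance at most $C\lambda$. For $\lambda>0$ and fixed $z$, put
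\[
D_\lambda(z)=\liminf_n\big(\arctan u^{n,\lambda}(z)-\arctan u^{n,-\lambda}(z)\big).
\]
The differences are non-negative by classical comparison. As $\xi$ is independent of $\omega$, their expectations are at most $C\lambda$, uniformly in $n$. Fatou's lemma gives $\EE D_\lambda(z)\le C\lambda$. Thus, almost surely, $\inf_{k\ge1}D_{1/k}(z)=0$ for all $z$ in a countable dense set.

Fix a sample for which this holds and $\bX^n\to\bX$. Let $\theta$ be any solution with forcing $0$. By Theorem \ref{thm:exist}, the sequences $\theta^{n,\pm\lambda}$ are precompact, and their limit points are solutions with forcing $\pm\lambda$. Theorem \ref{thm:comp} gives
\[
\limsup_n\theta^{n,-\lambda}(z)\le\theta(z)\le\liminf_n\theta^{n,\lambda}(z).
\]
Any two solutions $\theta$ and $\tilde\theta$ therefore satisfy
\[
\big|\arctan(\theta(z)+\omega_t)-\arctan(\tilde\theta(z)+\omega_t)\big|\le D_\lambda(z)\qquad\text{for all }\lambda>0.
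\]
They agree on a dense set, and hence everywhere. This proves (ii). The precompact sequence $\theta^{n,0}$ now has a single limit point, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
The assumption implies $\kappa>\kappa_H$ and $\bar\kappa=\kappa$. In \eqref{eq:N}, the integral indexed by $(i,j)$ has spectrum in $\{|\eta|\lesssim J\}$. Its supremum norm is $O(\log(2J)J^{-2\kappa}\|g\|^2_{\cC^\kappa})$, uniformly in $\eps\ge0$. Since $\kappa>0$, the series converges absolutely in $\cC^\kappa$. By bilinearity and dominated convergence, $\cN_{\eps_n}[g^n]\to\cN_0[g]$ in $\cC^{\kappa-1}$.

Equation \eqref{eq:approx} with the usual counterterm is the equation of Theorem \ref{thm:dist} with drift $b^n-\cN_{\eps_n}[g^n]$. That theorem therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $m_k=2^{4^k}$ and
\[
g^n(a)=\sum_{k=1}^n\frac{\cos(m_ka)+(-1)^k\cos((m_k+1)a)}{\sqrt{\log m_k}} .
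\]
The series converges uniformly to a continuous function $g$. It therefore converges in $\cC^\kappa$ for every $\kappa\in(\kappa_H,0)$, and this interval is non-empty because $H<\frac14$.

Put $\Lambda_\eps(y)=\int_0^1q_\eps(h)(1-e^{-yh^{2H}/2})\dd h$. Since $q_0(h)=\frac1{4\pi h}+O(1)$,
\[
\Lambda_0(y)=\frac{\log y}{8\pi H}+O(1)\qquad\text{for }y\ge1.
\]
Two frequencies of $g^n$ are resonant exactly when they have opposite signs and the same index $k$. The constant terms disappear under the derivative in \eqref{eq:N}. Hence
\[
-\cN_\eps[g^n](a)=\vartheta_{n,\eps}\sin a,\qquad\vartheta_{n,\eps}=\sum_{k=1}^n(-1)^k\frac{\Lambda_\eps(m_k(m_k+1))}{2\log m_k}.
\]
For $\eps=0$, the fraction equals $\frac1{8\pi H}+O(4^{-k})$. Take $\eps_n\to0$ fast enough that $\vartheta_{n,\eps_n}-\vartheta_{n,0}\to0$. Then $\vartheta_{n,\eps_n}$ converges to some $\vartheta$ along even $n$, and to $\vartheta-\frac1{8\pi H}$ along odd $n$. By Theorem \ref{thm:dist}, the solutions converge along these subsequences to the solutions with drifts $\vartheta\sin$ and $(\vartheta-\frac1{8\pi H})\sin$.

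The two limiting enhanced fields have the same $X$ and $Y$. Their components $Z$ differ by $\frac1{8\pi H}\int_s^t\sin(a+\omega_r)\dd r$. Suppose that, for some sample, one function $\theta$ solves both equations. Subtracting the two bounds on $R_{s,t}$, dividing by $t-s$ and letting $s\uparrow t$, we get $\sin(\theta(z)+\omega_t)=0$ for all $z$ with $t>0$. So $\theta+\omega$ is constant.

By Theorem \ref{thm:exist}, $\omega$ is then H\"older continuous with exponent $\alpha/2$. Since $3\alpha\ge\sigma>2$, this exponent exceeds $\frac13>H$. That event has probability zero.
\end{proof}

\section{Conclusion}\label{sec:concl}

An additive fractional perturbation regularizes the gPAM in the singular case of white noise on $\TT^2$. For $H<\frac14$ and the usual counterterm, the threshold for $g$ is exactly $\kappa=0$. Below it, the logarithmic correction \eqref{eq:N} restores well-posedness.

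We have not shown that $\kappa_H$ is optimal. The bound $\frac23-\frac1{6H}$ comes from stopping the expansion at second order, so longer expansions may improve it. For $H>\frac14$, it is open whether probabilistic estimates along the solution itself allow $\kappa<2-\frac1{2H}$. White noise on $\TT^3$ also remains open. The touching argument is not tied to the order of the expansion, but Lemma \ref{lem:second} would need higher order analogues. For systems there is no comparison principle, and uniqueness would need a different proof.

\appendix
\section{A Schauder estimate and a moment bound}

\begin{lem}\label{lem:schauder}
Let $\eta\in(0,1)\cup(1,2)$, fix $z=(t,x)$, and let $v$ be continuous on $[t-\ell^2,t]\times\RR^d$. Suppose that on this set, for $s<r$,
\begin{gather*}
|v(\bar z)-v(z)|\le M\big(1+|\bar z-z|/\ell\big)^\eta,\\
|v_r(\bar x)-P_{r-s}v_s(\bar x)|\le M\big((\sqrt{t-s}+|\bar x-x|)/\ell\big)^\eta .
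\end{gather*}
Then there is $\psi\in\RR^d$, equal to $0$ if $\eta<1$, such that $\ell|\psi|\lesssim M$ and
\[
|v(\bar z)-v(z)-\psi\cdot(\bar x-x)|\lesssim M\big(|\bar z-z|/\ell\big)^\eta .
\]
\end{lem}

\begin{proof}
By scaling, assume $z=0$, $v(0)=0$ and $\ell=M=1$. Let $V_n(r,\cdot)=P_{r+4^{-n}}v_{-4^{-n}}$ and $O_n=\{\bar z:r\le0,\ |\bar z|\le2^{-n-1}\}$. Then $|v-V_n|\lesssim2^{-n\eta}$ on $O_n$.

We have $V_{n+1}-V_n=P_{r+4^{-n-1}}e_n$, with $|e_n(\bar x)|\le(2^{-n}+|\bar x|)^\eta$. Hence
\[
|\nabla^k(V_{n+1}-V_n)|\lesssim2^{n(k-\eta)}\quad\text{on }O_{n+1},\qquad|\nabla^kV_0|\lesssim1\quad\text{on }O_0,
\]
for $k=1,2$. Summing, and using $\partial_tV_n=\Delta V_n$, we get $|\partial_tV_n|+|\nabla^2V_n|\lesssim2^{n(2-\eta)}$ on $O_n$.

Put $\psi=\lim_n\nabla V_n(0)$ if $\eta>1$, and $\psi=0$ otherwise. In both cases $|\nabla V_n(0)-\psi|\lesssim2^{n(1-\eta)}$. Taylor's formula for $V_n$ gives the claim on $O_n\setminus O_{n+1}$. Outside $O_0$ it follows from the first assumption.
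\end{proof}

The last lemma is a special case of stochastic sewing \cite{Le}.

\begin{lem}\label{lem:ssl}
Let $2\le p<\infty$ and $\nu\in(0,1)$. Let $\Phi$ be progressively measurable with $\int_0^T\|\Phi_r\|_p\dd r<\infty$. If $\|\EE_v\Phi_r\|_p\le\Lambda(r-v)^{-\nu/2}$ for $0\le v<r\le T$, then
\[
\Big\|\int_s^t\Phi_r\dd r\Big\|_p\lesssim\Lambda(t-s)^{1-\nu/2}.
\]
\end{lem}

\begin{proof}
Let $I_n=\sum\EE_v\int_v^{v'}\Phi_r\dd r$, summed over the $2^n$ dyadic subintervals $[v,v']$ of $[s,t]$. Then $\|I_0\|_p\lesssim\Lambda(t-s)^{1-\nu/2}$.

The difference $I_{n+1}-I_n$ is a sum of $2^n$ martingale differences, each of norm $O(\Lambda(2^{-n}(t-s))^{1-\nu/2})$. The Burkholder and Minkowski inequalities give
\[
\|I_{n+1}-I_n\|_p\lesssim\Lambda2^{-n(1-\nu)/2}(t-s)^{1-\nu/2},
\]
which is summable. The same inequalities give
\[
\Big\|\int_s^t\Phi_r\dd r-I_n\Big\|_p^2\lesssim\sum\Big(\int_v^{v'}\|\Phi_r\|_p\dd r\Big)^2\to0 .\qedhere
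\]
\end{proof}

\end{document}
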